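\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Open problem}

\title{A short proof of the product formula for\\ $k$-tilings of the Aztec diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the Corteel--Gitlin--Keating product formula for $k$ interacting domino tilings of the Aztec diamond. It covers both of their models, every $k$, and all of the variables. Once we fix the squares that each color covers inside each $2\times2$ block, the interaction turns into ordinary domino weights, and these weights are the same before and after a domino shuffle. The formula then reduces to the fact that a walk from $k$ to $0$ crosses each intermediate level downward once more than upward. The proof also gives a weight-preserving bijection between the two models.
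\end{abstract}

\section{Introduction}

Elkies, Kuperberg, Larsen, and Propp \cite{EKLP} showed in 1992 that the Aztec diamond of rank $m$ has $2^{\binom{m+1}{2}}$ domino tilings. One of their proofs, domino shuffling, compares the diamonds of ranks $m$ and $m-1$. Particularly simple forms of this comparison were found by Ciucu \cite{Ciucu}, by Propp \cite{Propp}, and by Fendler and Grieser \cite{FG}.

Corteel, Gitlin, and Keating \cite{CGK} superimposed $k$ tilings and attached a factor $t$ to certain pairs of overlapping dominos of different colors. They did this in two ways, called the purple-gray and white-pink models, which we recall in Section \ref{sec:models}. Their main result is the following.

\begin{thm}[{\cite[Theorem 1.3]{CGK}}]\label{thm:main}
For all $k,m\ge1$, and in either model, the weights of the $k$-tilings of the Aztec diamond of rank $m$ add up to
\[
\prod_{\ell=0}^{k-1}\ \prod_{1\le i\le j\le m}(1+t^\ell x_iy_j).
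\]
\end{thm}

The proof in \cite{CGK} passes from tilings to tuples of partitions and then to colored vertex models, where it applies a Yang--Baxter equation from \cite{GK}. After the same kind of translation one can instead use the dual Cauchy identity for LLT polynomials, which van Leeuwen \cite{vL} proved bijectively in the language of ribbon tableaux.

The closest earlier work is that of Keating and Nicoletti \cite{KN}, who extended domino shuffling to the white-pink model. They derive their algorithm from the Cauchy and branching identities for LLT polynomials. In an appendix they derive it again, from a list of relations between local partition functions of the double dimer model that generalizes the spider move. They also note that shuffling reproves the value $(2(1+t))^{\binom{m+1}{2}}$, which is the case $k=2$, $x_i=y_i=1$ of Theorem \ref{thm:main}.

We too shuffle each color separately, but we need neither symmetric functions nor relations between local partition functions. The new step is Lemma \ref{lem:count}, which counts the coupled dominos by a single expression, valid in both models and in both ranks. Its proof consists of adding and subtracting one term. From then on the colors decouple, and the argument is hardly longer than for $k=1$.

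The other ingredients have precedents. Lemma \ref{lem:shuffle} is the classical shuffle, in the form of Ciucu's complementation \cite{Ciucu}. The exponent $h_a(B)$ below is the one in the creation probabilities of \cite{KN}. Lemma \ref{lem:walk} is, for $k=1$, the count along diagonals in \cite{Ciucu,FG}. For general $k$ it is a form of a known property of the heights of addable and removable ribbons; see \cite{SW,vL} and \cite[Section 5]{Lam}. We prove everything that we use.

The sections are arranged as follows.
\begin{itemize}
\item Section \ref{sec:tilings} defines the two models and recalls the shuffle for one color.
\item Sections \ref{sec:weights}--\ref{sec:Z} prove Theorem \ref{thm:main}.
\item Section \ref{sec:bij}, which is not needed for the theorem, makes the proof bijective and answers \cite[Open problem 7.1]{CGK}. We close with a question in Section \ref{sec:open}.
\end{itemize}

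\section{Domino tilings of the Aztec diamond}\label{sec:tilings}

\subsection{The Aztec diamond}

Let $AD_m$ be the set of unit lattice squares contained in $\{(u,v):|u|+|v|\le m+1\}$. In particular $AD_0$ is empty. The square $[p,p+1]\times[q,q+1]$ of $AD_m$ lies on \textbf{slice} $q-p+m$. It is white if this number is odd and gray if it is even. A domino has \textbf{type} I, II, III, or IV according as its white square is its left, bottom, right, or top square. A \textbf{$k$-tiling} is a tuple $\bm T=(T_1,\dots,T_k)$ of domino tilings of $AD_m$, and the dominos of $T_a$ have color $a$.

\subsection{The two models}\label{sec:models}

The definitions, given by pictures in \cite[Sections 2.3 and 2.4]{CGK}, are collected in this table.
\begin{center}
\begin{tabular}{|l|c|c|c|l|}\hline
model & $x$-domino & $y$-domino & shared square & coupled types\\ \hline\hline
purple-gray & IV & II & gray & (IV,I), (IV,II), (I,II), (II,II)\\ \hline
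white-pink & I & III & white & (I,I), (I,II), (I,III), (II,III)\\ \hline
\end{tabular}
\end{center}
An $x$-domino whose white square is on slice $2i-1$ has weight $x_i$, and such a $y$-domino has weight $y_i$. The other dominos have weight 1. Two dominos of colors $a<b$ are \textbf{coupled} if they share a square of the indicated shade and their types, with color $a$ written first, form one of the listed pairs. In both models the list splits into two disjoint parts,
\begin{equation}\label{eq:split}
(x\text{-domino},\ \text{I or II})\qquad\text{and}\qquad(\text{I or II},\ y\text{-domino}).
\end{equation}
The weight $w(\bm T)$ is the product of the weights of all the dominos, times $t$ for each coupled pair. We write $Z_m(x_1,\dots,x_m;y_1,\dots,y_m)$ for the sum of $w(\bm T)$ over all $k$-tilings of $AD_m$, so that $Z_0=1$.

\subsection{Blocks and patterns}

Fix $m\ge1$. For $1\le i,j\le m$, the \textbf{block} $B_{ij}$ is the $2\times2$ square centered at $(j-i,\,i+j-m-1)$. We call its four squares its corners. The SW and NE corners are on slice $2i-1$, the SE corner is on slice $2i-2$, and the NW corner is on slice $2i$. The NE corner of $B_{ij}$ is the SW corner of $B_{i,j+1}$. We need two facts.
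\begin{enumerate}
\item[(B1)] Each domino inside $AD_m$ lies in exactly one block.
\item[(B2)] Each square of $AD_{m-1}$ lies in exactly two blocks, and each remaining square of $AD_m$ lies in exactly one.
\end{enumerate}
Both are clear in the coordinates $(q-p+m,\ p+q+m+1)$. There $AD_m$ consists of the points of $\{0,\dots,2m\}^2$ with odd coordinate sum, $AD_{m-1}$ consists of those with no coordinate equal to $0$ or $2m$, dominos are pairs of diagonal neighbors, and $B_{ij}$ consists of the four points at distance one from $(2i-1,2j-1)$.

A \textbf{pattern} $P$ assigns to each block $B$ a subset $P(B)\subseteq B$ that is empty, a domino, or all of $B$. In the last case we call the block \textbf{full}, and in the first case \textbf{empty}. The \textbf{complement} of $P$ is the pattern $P'(B)=B\setminus P(B)$; see Figure \ref{fig:pattern}. The pattern of a tiling of $AD_m$ or $AD_{m-1}$ assigns to $B$ the union of the dominos of the tiling that lie in $B$.

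\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.5]
\foreach \a/\b in {-2/-2,0/-2,-2/0,0/0}
  {\draw[very thick,fill=blue!15] (\a,\b) rectangle ++(2,2);}
\foreach \a/\b in {-1/-3,-1/2} {\draw[very thick] (\a,\b) rectangle ++(2,1);}
\foreach \a/\b in {-3/-1,2/-1} {\draw[very thick] (\a,\b) rectangle ++(1,2);}
\foreach \i in {1,2,3} {\foreach \j in {1,2,3} {\fill[red] (\j-\i,\i+\j-4) circle (0.14);}}
\begin{scope}[xshift=9cm]
\draw[very thick,fill=blue!15] (-1,-1) rectangle (1,1);
\foreach \a/\b in {-1/-2,-1/1} {\draw[very thick] (\a,\b) rectangle ++(2,1);}
\foreach \a/\b in {-2/-1,1/-1} {\draw[very thick] (\a,\b) rectangle ++(1,2);}
\foreach \i in {1,2,3} {\foreach \j in {1,2,3} {\fill[red] (\j-\i,\i+\j-4) circle (0.14);}}
\end{scope}
\end{tikzpicture}
\caption{A pattern for $m=3$ (left) and its complement (right). The dots are the centers of the blocks, and full blocks are colored.}
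\label{fig:pattern}
\end{figure}

\begin{lem}\label{lem:shuffle}
Each tiling of $AD_m$, or of $AD_{m-1}$, is obtained exactly once by choosing a pattern that partitions that diamond and cutting each full block horizontally or vertically. A pattern partitions $AD_m$ if and only if its complement partitions $AD_{m-1}$.
\end{lem}

\begin{proof}
The first statement follows from (B1). For the second, use (B2). A square in two blocks is covered exactly once by $P$ if and only if it is covered exactly once by $P'$. A square in one block is covered by $P$ if and only if it is not covered by $P'$.
\end{proof}

In $AD_{m-1}$ every slice number is smaller by one, so the two shades are exchanged. The four dominos in a block therefore have the following types.
\begin{equation}\label{eq:types}
\begin{tabular}{|l|c|c|c|c|c|}\hline
 & white corners & bottom & left & top & right\\ \hline\hline
in $AD_m$ & SW, NE & I & II & III & IV\\ \hline
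in $AD_{m-1}$ & NW, SE & III & IV & I & II\\ \hline
\end{tabular}
\end{equation}
Thus a domino $P(B)$ in $AD_m$ and the domino $P'(B)$ in $AD_{m-1}$ have the same type. Also, one of the two cuts of a full block produces an $x$-domino and a $y$-domino, and the other cut produces neither.

We weight $AD_{m-1}$ with the variables $(x_1,\dots,x_{m-1};y_2,\dots,y_m)$. There, the white square of an $x$-domino in $B_{ij}$ is the NW corner, now on slice $2i-1$. That of a $y$-domino is the SE corner, now on slice $2(i-1)-1$. Hence \emph{in both ranks, an $x$-domino in $B_{ij}$ has weight $x_i$ and a $y$-domino in $B_{ij}$ has weight $y_i$}.

\section{$k$-tilings and patterns}

Fix a tuple $\bm P=(P_1,\dots,P_k)$ of patterns that partition $AD_m$, and let $\bm P'=(P_1',\dots,P_k')$. For a block $B$ and a color $a$, put
\[
\alpha_a(B)=\mathbf 1\{\text{the SW corner of $B$ is in }P_a(B)\},\qquad
\beta_a(B)=\mathbf 1\{\text{the NE corner of $B$ is not in }P_a(B)\}.
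\]

\subsection{Relating the weights in ranks $m$ and $m-1$}\label{sec:weights}

\begin{lem}\label{lem:count}
Let $\bm T$ be a $k$-tiling of $AD_m$ with patterns $\bm P$, or a $k$-tiling of $AD_{m-1}$ with patterns $\bm P'$. Let $X_a(B)$ and $Y_a(B)$ be the indicators that $T_a$ has an $x$-domino, respectively a $y$-domino, in $B$. In either model, the number of coupled pairs of colors $a<b$ is
\[
\sum_B\big(X_a(B)\,\alpha_b(B)+\beta_a(B)\,Y_b(B)\big).
\]
\end{lem}

\begin{proof}
We drop the argument $B$. Let $S_a,W_a,N_a,E_a$ be the indicators that $T_a$ contains the bottom, left, top, and right domino of $B$. Then
\[
\begin{array}{lll}
\alpha_a=S_a+W_a, & \beta_a=1-N_a-E_a & \text{in rank } m,\\[2pt]
\alpha_a=1-S_a-W_a, & \beta_a=N_a+E_a & \text{in rank } m-1.
\end{array}
\]

\emph{White-pink in rank $m$, or purple-gray in rank $m-1$.} By \eqref{eq:types}, the square that an $x$-domino must share is the SW corner of its block. For a $y$-domino it is the NE corner. A domino has type I or II when it extends up or right from its white square, that is, down or left from its gray square. So in either rank, $T_b$ covers the SW corner with type I or II exactly when $\alpha_b=1$, and $T_a$ covers the NE corner with type I or II exactly when $\beta_a=1$. The two terms therefore count the two parts of \eqref{eq:split}.

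\emph{Purple-gray in rank $m$.} A pair (IV,I) shares the SE corner of a block and is counted by $E_aS_b$. In the other three pairs, color $b$ has the left domino of a block, and color $a$ covers its NW corner with any type except III. So each block contributes
\[
E_aS_b+(1-N_a)W_b=E_a(S_b+W_b)+(1-N_a-E_a)W_b=X_a\alpha_b+\beta_aY_b.
\]

\emph{White-pink in rank $m-1$.} A pair (II,III) shares the SE corner of a block and is counted by $E_aS_b$. In the other three pairs, color $a$ has the top domino of a block, and color $b$ covers its NW corner with any type except IV. So each block contributes
\[
E_aS_b+N_a(1-W_b)=N_a(1-S_b-W_b)+(N_a+E_a)S_b=X_a\alpha_b+\beta_aY_b.\qedhere
\]
\end{proof}

Summing over $a<b$, we see that in both ranks $w(\bm T)$ is a plain product of domino weights, where the $x$-domino and the $y$-domino of color $a$ in $B=B_{ij}$ now weigh
\begin{equation}\label{eq:effective}
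x_i\,t^{\sum_{b>a}\alpha_b(B)}\qquad\text{and}\qquad y_i\,t^{\sum_{b<a}\beta_b(B)},
\end{equation}
and all other dominos weigh 1. These weights depend only on $\bm P$, and not on how the full blocks are cut. Their product is $x_iy_it^{h_a(B)}$, where
\[
h_a(B)=\sum_{b<a}\beta_b(B)+\sum_{b>a}\alpha_b(B)\in\{0,\dots,k-1\}.
\]

\subsection{Full and empty blocks}

Call a pair $(B,a)$ full or empty if $B$ is full or empty in $P_a$, and call $h_a(B)$ its \textbf{level}.

\begin{lem}\label{lem:walk}
Fix $1\le i\le m$ and $0\le\ell\le k-1$. Among the pairs $(B_{ij},a)$ of level $\ell$, the full ones outnumber the empty ones by exactly one.
\end{lem}

\begin{proof}
In a block $B$, start from $\alpha_1+\dots+\alpha_k$ and replace $\alpha_a$ by $\beta_a$ for $a=1,\dots,k$ in turn. Step $a$ goes from $h_a+\alpha_a$ to $h_a+\beta_a$. It is a down step from $h_a+1$ to $h_a$ if $(B,a)$ is full, and an up step from $h_a$ to $h_a+1$ if $(B,a)$ is empty. Otherwise it is flat, since a domino in $B$ contains exactly one of the SW and NE corners.

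Because $P_a$ partitions $AD_m$, we have
\[
\alpha_a(B_{i1})=1,\qquad\beta_a(B_{ij})=\alpha_a(B_{i,j+1})\quad(j<m),\qquad\beta_a(B_{im})=0.
\]
So the steps of $B_{i1},\dots,B_{im}$ join into one walk from $k$ to $0$. Its steps between $\ell$ and $\ell+1$ alternate in direction, and the first and the last go down.
\end{proof}

\begin{example}
Let $P_1$ be the pattern on the left of Figure \ref{fig:pattern}, and let $P_2$ be the pattern of the all-horizontal tiling. The blocks $B_{21},B_{22},B_{23}$ are full, empty, full in $P_1$, and only $B_{22}$ is full in $P_2$. The walk for $i=2$ is $2,1,1,2,1,0,0$. Level $1$ has two full pairs and one empty pair, and level $0$ has one full pair.
\end{example}

\subsection{The partition function}\label{sec:Z}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $C$ be the product of the weights \eqref{eq:effective} over the sets $P_a(B)$ that are $x$- or $y$-dominos. Complementation preserves types, so $\bm P'$ gives the same product $C$. The full blocks of $P'_a$ are the empty blocks of $P_a$. Summing over the independent choices of cuts, we get
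\[
\sum_{\bm T\text{ with patterns }\bm P}w(\bm T)=C\prod_{(B_{ij},a)\text{ full}}\big(1+x_iy_it^{h_a(B_{ij})}\big),
\]
\[
\sum_{\bm T'\text{ with patterns }\bm P'}w(\bm T')=C\prod_{(B_{ij},a)\text{ empty}}\big(1+x_iy_it^{h_a(B_{ij})}\big).
\]
By Lemma \ref{lem:walk}, the first sum is the second times $\prod_{i=1}^m\prod_{\ell=0}^{k-1}(1+t^\ell x_iy_i)$. Summing over $\bm P$ and using Lemma \ref{lem:shuffle} gives
\[
Z_m(x_1,\dots,x_m;y_1,\dots,y_m)=Z_{m-1}(x_1,\dots,x_{m-1};y_2,\dots,y_m)\prod_{i=1}^m\prod_{\ell=0}^{k-1}(1+t^\ell x_iy_i).
\]
By induction from $Z_0=1$, the polynomial $Z_{m-1}$ on the right is the product of the factors $1+t^\ell x_iy_j$ with $1\le i<j\le m$ and $0\le\ell\le k-1$. The theorem follows.
\end{proof}

\subsection{A bijection between the two models}\label{sec:bij}

Let $\Lambda$ be the set of triples $(i,j,\ell)$ with $1\le i\le j\le m$ and $0\le\ell\le k-1$. Give a subset $A\subseteq\Lambda$ the weight $\prod_{(i,j,\ell)\in A}t^\ell x_iy_j$.

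\begin{prop}\label{prop:bij}
There is an explicit bijection $\Phi$ from the $k$-tilings of $AD_m$ to the subsets of $\Lambda$ such that the purple-gray weight of $\bm T$ is the weight of $\Phi(\bm T)$, and the white-pink weight of $\bm T$ is the weight of $\Lambda\setminus\Phi(\bm T)$.
\end{prop}

\begin{proof}
Let $\bm T$ have patterns $\bm P$. For each $i$ and $\ell$, list the steps between $\ell$ and $\ell+1$ in the walk of Lemma \ref{lem:walk} as $d_0,u_1,d_1,\dots,u_n,d_n$. The $d_r$ are full pairs and the $u_r$ are empty pairs. Put $(i,i,\ell)$ in $\Phi(\bm T)$ if $\bm T$ cuts $d_0$ into vertical dominos. Define a $k$-tiling $\bm T'$ of $AD_{m-1}$ with patterns $\bm P'$ by cutting each $u_r$ in the direction in which $\bm T$ cuts $d_r$.

This step is a bijection between the $k$-tilings $\bm T$ and the pairs consisting of a $k$-tiling $\bm T'$ and a set of triples $(i,i,\ell)$, because $\bm T'$ determines $\bm P$ and hence all the walks. In both ranks, the $x$- and $y$-dominos are the vertical ones in the purple-gray model and the horizontal ones in the white-pink model. By \eqref{eq:effective}, $w(\bm T)/w(\bm T')$ is therefore the product of $t^\ell x_iy_i$ over the chosen triples in the purple-gray model, and over the unchosen triples $(i,i,\ell)$ in the white-pink model. Finally, add $(i,j+1,\ell)$ to $\Phi(\bm T)$ for each $(i,j,\ell)\in\Phi(\bm T')$, and use induction on $m$.
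\end{proof}

The involution $\bm T\mapsto\Phi^{-1}(\Lambda\setminus\Phi(\bm T))$ thus turns the purple-gray weight into the white-pink weight. This is the combinatorial proof of \cite[Proposition 4.7]{CGK} requested in \cite[Open problem 7.1]{CGK}.

\section{Conclusion and open questions}\label{sec:open}

The interaction between the colors entered the proof only through the weights \eqref{eq:effective}, and the factors $1+t^\ell x_iy_j$ came from the $k$ levels that each walk must cross. The asymmetric correspondence of van Leeuwen \cite{vL} also involves arrays with entries in $\{0,1\}^k$, as $\Phi$ does. We have not determined whether the two maps agree.

\begin{problem}
Describe $\Phi$ as an insertion algorithm for ribbon tableaux, and compare it with the correspondence of \cite{vL}.
\end{problem}

\end{document}
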